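\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\tri{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}

\begin{document}

\title{The ideal triangulations that attain the $\Z_2$--norm bound\\ on the complexity of cusped hyperbolic 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaco, Rubinstein, Spreer and Tillmann bounded the complexity of a cusped hyperbolic 3--manifold from below by a sum of three $\Z_2$--norms, and asked which triangulations attain the bound. This paper gives the complete list. It consists of the monodromy ideal triangulations of once-punctured torus bundles with monodromy trivial modulo two, and of two families described by Rubinstein, Spreer and Tillmann, one of which was only conjectured to be minimal. For every other manifold the bound improves by one, and the improved bound is attained infinitely often.
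\end{abstract}

\section{Introduction}

Our conventions for ideal triangulations and normal surfaces are those of \cite{JRST-ideal}. A cusped hyperbolic 3--manifold $M$ is always connected, orientable and of finite volume. Its \textbf{complexity} $c(M)$ is the least number $|\tri|$ of tetrahedra in an ideal triangulation $\tri$ of $M$. For a closed embedded surface $S$, possibly non-orientable, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The \textbf{norm} $\|\alpha\|$ of $\alpha\in H_2(M,\Z_2)$ is the minimum of $\chi_-(S)$ over all $S$ representing $\alpha$.

Classes in $H_2(M,\Z_2)$ correspond bijectively to labellings of the edges of $\tri$ by $\Z_2$ that sum to zero around each face. A closed normal surface represents $\alpha$ exactly when its edge weights reduce to this labelling modulo two. The one with all weights in $\{0,1\}$ is the \textbf{canonical normal representative} of $\alpha$.

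\begin{theorem}[{Jaco, Rubinstein, Spreer and Tillmann \cite[Theorem 1]{JRST-ideal}}]\label{thm:bound}
For every ideal triangulation $\tri$ of a cusped hyperbolic 3--manifold $M$ and every rank two subgroup $H\le H_2(M,\Z_2)$,
\[ |\tri|\ \ge\ \sum_{0\ne\alpha\in H}\|\alpha\|. \]
If equality holds, then $\tri$ is minimal, and the canonical normal representative of each non-zero $\alpha\in H$ has Euler characteristic $-\|\alpha\|$ and meets every tetrahedron in a quadrilateral.
\end{theorem}

We call $\tri$ \textbf{tight} if equality holds for some $H$. The first infinite family of tight triangulations was found in \cite{JRST-ideal} among the monodromy ideal triangulations of once-punctured torus bundles. Rubinstein, Spreer and Tillmann \cite{RST} proved, with computer assistance, that a second family $\tri_{k,n}$ of Dehn fillings on the link $8^3_9$ is tight. They conjectured the same for a third family $\U_{k,n}$. Both papers pose the problem of classifying all tight triangulations. The corresponding problem for closed manifolds is solved in \cite{JRST-norm}.

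Our main theorem solves the cusped problem. A \textbf{wedge} is one of the six edges of a tetrahedron before identifications. An edge of $\tri$ is \textbf{self-opposite} if it contains two opposite wedges of some tetrahedron. A \textbf{colouring} assigns one of the colours $1,2,3$ to each edge so that every face has all three colours. We call $\tri$ \textbf{admissible} if it has a colouring and every edge is self-opposite. The families $\tri_{k,n}$ and $\U_{k,n}$ are recalled in Section~\ref{sec:families}.

\begin{theorem}\label{thm:main}
For an ideal triangulation $\tri$ of a cusped hyperbolic 3--manifold, the following are equivalent.
\begin{enumerate}
\item[(1)] $\tri$ is tight.
\item[(2)] $\tri$ is admissible.
\item[(3)] $\tri$ is isomorphic to the monodromy ideal triangulation of a once-punctured torus bundle whose monodromy is the identity modulo two, or to $\tri_{k,n}$ or $\U_{k,n}$ for some odd $k,n\ge3$.
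\end{enumerate}
For all odd $k,n\ge 3$, the manifolds $M_{k,n}$ and $U_{k,n}$ triangulated by $\tri_{k,n}$ and $\U_{k,n}$ are hyperbolic.
\end{theorem}

We record three consequences. First, the conjecture of \cite{RST} is true: $c(U_{k,n})=k+n+2$. Second, we obtain the list of underlying manifolds without repetitions, together with all their minimal triangulations.

\begin{corollary}\label{cor:unique}
A cusped hyperbolic 3--manifold $M$ with a tight triangulation has one cusp, satisfies $H_2(M,\Z_2)\cong\Z_2\oplus\Z_2$, and has exactly one minimal ideal triangulation up to isomorphism. The manifolds $M_{k,n}$ (for $k,n\ge3$ odd) and $U_{k,n}$ (for $n\ge k\ge3$ odd) are pairwise non-homeomorphic, and none is a once-punctured torus bundle.
\end{corollary}

Third, Theorem~\ref{thm:bound} can be improved for all remaining manifolds, and the improvement is best possible.

\begin{theorem}\label{thm:plus-one}
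Let $M$ be a cusped hyperbolic 3--manifold that does not underlie a triangulation in Theorem~\ref{thm:main}(3), for instance one with several cusps. Then every rank two subgroup $H\le H_2(M,\Z_2)$ satisfies
\[ c(M)\ \ge\ 1+\sum_{0\ne\alpha\in H}\|\alpha\|. \]
For each even $r\ge4$, equality holds for a once-cusped manifold $V_r$ of complexity $r+5$.
\end{theorem}

\section{Outline of the classification}\label{sec:outline}

Sections~\ref{sec:tubes}--\ref{sec:hyperbolic} describe the triangulations, prove hyperbolicity with explicit angle structures, and compute an invariant that distinguishes the manifolds.

Section~\ref{sec:norm} proves (1)$\Rightarrow$(2) and (3)$\Rightarrow$(1). The first implication comes from a compression that is available at any edge which is not self-opposite. Compressions of this kind were used for closed manifolds in \cite{JRST-norm}. The second comes from a maximum principle for the edge weights of a normal surface. It treats all three families at once, and so also gives short proofs of the norm computations in \cite{JRST-ideal,RST}.

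Section~\ref{sec:classification} proves (2)$\Rightarrow$(3). We cut an admissible triangulation into maximal layered blocks, and replace the degree of an edge by a charge that does not depend on the sizes of the blocks. The average charge is six. After a redistribution no edge has charge below six, so every edge has charge exactly six, and this determines the triangulation. The strategy of balancing edges of low degree against layered subcomplexes goes back to Jaco, Rubinstein and Tillmann \cite{JRT-lens,JRT-norm}.

Section~\ref{sec:beyond} constructs the manifolds $V_r$. No step of the paper uses a computer. The main objects are:
\begin{align*}
&T_m && \text{a solid torus with $m$ tetrahedra, called a tube,}\\
&\tri_{k,n}=T_k\cup T_n && \text{an ideal triangulation of } M_{k,n},\\
&\U_{k,n}=T_k\cup T_n\cup P\cup P' && \text{an ideal triangulation of } U_{k,n},\\
&\V_r && \text{an ideal triangulation of } V_r.
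\end{align*}

\section{The solid tori}\label{sec:tubes}

We use the solid tori $T_m$ of \cite{RST}, with different vertex labels. For $m\ge2$, the \textbf{tube} $T_m$ consists of tetrahedra $\Delta_1,\dots,\Delta_m$ with face pairings
\[ \Delta_j(013)\mapsto\Delta_{j+1}(012),\qquad \Delta_j(023)\mapsto\Delta_{j+1}(123)\qquad(1\le j<m). \]
Its oriented edges are $\lambda,\lambda',a_0,\dots,a_{m+1}$, where
\[ \lambda=\Delta_j(01),\quad \lambda'=\Delta_j(23),\quad a_{j-1}=\Delta_j(12),\quad a_j=\Delta_j(02)=\Delta_j(13),\quad a_{j+1}=\Delta_j(03). \]
There are two vertices, $\lambda$ is a loop at one and $\lambda'$ at the other. The faces give the relations
\begin{equation}\label{eq:relations}
a_j=\lambda\,a_{j-1}=a_{j-1}\,\lambda'\qquad(1\le j\le m+1).
\end{equation}
The two boundary faces in $\Delta_1$ form one \textbf{end} of the tube, and the two in $\Delta_m$ form the other.

The edges $a_2,\dots,a_{m-1}$ are interior and have degree four. The wedges along the six boundary edges form six \textbf{sectors}. Those at $a_0$ and $a_{m+1}$ have one wedge and are \textbf{light}. Those at $a_1$ and $a_m$ have three wedges and are \textbf{heavy}. Those at $\lambda$ and $\lambda'$ have $m$ wedges and are \textbf{axial}. The two faces of an end $A$ are joined by a light sector $\ell(A)$ and by a heavy sector $h(A)$. Each axial sector joins a face of one end to a face of the other.

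Give $\lambda,\lambda'$ one colour, and let the $a_j$ alternate between the other two. We call the tube \textbf{odd} or \textbf{even} according to $m$. In an odd tube, the two light sectors have the same colour, as do the two heavy sectors. In an even tube, the light sector at one end has the colour of the heavy sector at the other. Applying $(03)(12)$ to every tetrahedron gives a colour-preserving symmetry that fixes the ends and exchanges the axial sectors.

Angles are measured in units of $\pi$. The next lemma uses a parametrisation of angles in the style of Gu\'eritaud \cite{Gueritaud}.

\begin{lemma}\label{lem:angles}
Let $0<q<p$ and $p+q<2$. The wedges of $T_m$ can be given positive angles, equal on opposite wedges, so that the three angles of each tetrahedron sum to $1$ and the angles around each interior edge sum to $2$, and so that light, heavy and axial sectors have total angle $q$, $2-p$ and $p-q$ respectively.
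\end{lemma}

\begin{proof}
Put $z_0=z_{m+1}=p$ and $z_j=q-\varepsilon(j-1)(m-j)$ for $1\le j\le m$. Give the wedges $03$, $02$ and $01$ of $\Delta_j$ the angles
\[ z_j,\qquad 1-\tfrac12(z_{j-1}+z_{j+1}),\qquad \tfrac12(z_{j-1}-2z_j+z_{j+1}). \]
These are positive for small $\varepsilon>0$, and they have the stated sums.
\end{proof}

\section{The families of triangulations}\label{sec:families}

In a coloured triangulation, opposite wedges have the same colour, and the map pairing two faces is determined by the colours.

\textbf{Monodromy ideal triangulations.} These arise by layering one tetrahedron for each diagonal exchange in a periodic sequence of ideal triangulations of the once-punctured torus, where no exchange undoes the previous one \cite{FH}. The three edges of such a torus represent the three non-zero classes in its first $\Z_2$--homology, and an exchange preserves the class of the diagonal. So if the monodromy is the identity modulo two, these classes define a colouring. Every edge is self-opposite in the tetrahedron following the one that creates it.

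For the other two families let $k,n\ge3$ be odd. We keep the notation of Section~\ref{sec:tubes} for $T_k$, and write $\Delta'_j,\mu,\mu',b_j$ for the corresponding objects in $T_n$.

\textbf{The triangulation $\tri_{k,n}$} has face pairings
\begin{align*}
\Delta_1(012)&\mapsto\Delta'_1(201), & \Delta_k(013)&\mapsto\Delta'_1(312), &
\Delta_1(123)&\mapsto\Delta'_n(320), & \Delta_k(023)&\mapsto\Delta'_n(031).
\end{align*}
The resulting identifications of oriented edges are
\begin{equation}\label{eq:T-edges}
\lambda=b_1^{-1},\qquad \lambda'=b_n^{-1},\qquad a_0=a_{k+1}=\mu=(\mu')^{-1},\qquad a_1^{-1}=a_k=b_0=b_{n+1}.
\end{equation}
By the symmetry of tubes, the following description determines $\tri_{k,n}$ up to isomorphism.
\begin{itemize}
\item[(T)] The heavy sector at each end of $T_n$ closes up with an axial sector of $T_k$ to form an edge. The light sectors of $T_n$ have the colour of the heavy sectors of $T_k$. Each axial sector of $T_n$ runs from one end of $T_k$ to the other.
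\end{itemize}

\textbf{The triangulation $\U_{k,n}$} has two further tetrahedra $P,P'$ and face pairings
\begin{align*}
\Delta_1(012)&\mapsto P(012), & \Delta_1(123)&\mapsto P'(210), & \Delta_k(013)&\mapsto P'(013), & \Delta_k(023)&\mapsto P(310),\\
\Delta'_1(012)&\mapsto P(231), & \Delta'_1(123)&\mapsto P'(132), & \Delta'_n(013)&\mapsto P'(230), & \Delta'_n(023)&\mapsto P(032).
\end{align*}
The resulting identifications are
\begin{equation}\label{eq:U-edges}
\lambda'=\lambda^{-1},\quad \mu'=\mu^{-1},\quad b_0=a_k,\quad b_1=a_0^{-1},\quad b_n=a_{k+1}^{-1},\quad b_{n+1}=a_1.
\end{equation}
Here $P$ and $P'$ play the role of tetrahedra $2$ and $3$ in the gluing table of $\U_{3,3}$ in \cite{RST}. Again there is a description that determines the triangulation, and it shows that $\U_{k,n}\cong\U_{n,k}$.
\begin{itemize}
\item[(U)] Each of the four ends has one face on $P$ and one on $P'$. The ends can be ordered cyclically as $A_0,\dots,A_3$, alternating between the two odd tubes, so that $\ell(A_j)$, a wedge of $P$, $h(A_{j+1})$ and a wedge of $P'$ form an edge. Each axial sector runs from $P$ to $P'$.
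\end{itemize}

Both triangulations are orientable: the pairings inside tubes and those in the second row for $\U_{k,n}$ are odd permutations, and the others are even. The identifications \eqref{eq:T-edges} and \eqref{eq:U-edges} show that both have one vertex and a colouring, and that every edge is self-opposite in a tetrahedron of a tube. The numbers of edges of the three colours are
\begin{equation}\label{eq:counts}
\tfrac{k+1}2,\ \tfrac{n+1}2,\ \tfrac{k+n-2}2\quad\text{for }\tri_{k,n},\qquad\qquad 2,\ \tfrac{k+n}2,\ \tfrac{k+n}2\quad\text{for }\U_{k,n}.
\end{equation}

\section{Hyperbolicity and algebraic topology}\label{sec:hyperbolic}

An \textbf{angle structure} assigns positive angles to the wedges, equal on opposite wedges, so that the three angles of each tetrahedron sum to $1$ and those around each edge sum to $2$. If an orientable triangulation has one, then its vertex links are tori by Gauss--Bonnet, and the complement of the vertices is a cusped hyperbolic manifold by a theorem of Casson; see \cite[Corollary 4.6]{Lackenby-word}.

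\begin{proposition}\label{prop:hyperbolic}
The manifolds $M_{k,n}$ and $U_{k,n}$ are hyperbolic.
\end{proposition}

\begin{proof}
For $\tri_{k,n}$, apply Lemma~\ref{lem:angles} with $(p,q)=(\frac54,\frac12)$ to $T_k$ and with $(p,q)=(\frac34,\frac14)$ to $T_n$. The four edges in \eqref{eq:T-edges} have angle sums $\frac34+\frac54$, $\frac34+\frac54$, $4\cdot\frac12$ and $2\cdot\frac34+2\cdot\frac14$.

For $\U_{k,n}$, take $(p,q)=(1,\frac13)$ in both tubes and all angles $\frac13$ in $P$ and $P'$. The first two edges in \eqref{eq:U-edges} have angle sum $2\cdot\frac23+2\cdot\frac13$, and the other four have $1+3\cdot\frac13$.
\end{proof}

Let $\widehat M$ be the end compactification of $M$. If there is one cusp, then $\pi_1(\widehat M)$ is generated by the edges, with one relation for each face, and $H_2(M,\Z_2)\cong\operatorname{Hom}(\pi_1(\widehat M),\Z_2)$. For even $s,t\ge2$ put
\[ G(s,t)=\langle\, x,y\mid x^s,\ y^t,\ yxy^{-1}=x^{-1}\,\rangle. \]
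This group has order $st$ and abelianisation $\Z_2\oplus\Z_t$, so it determines $(s,t)$. It is non-abelian if $s\ge4$.

\begin{proposition}\label{prop:groups}
We have $\pi_1(\widehat M_{k,n})\cong G(n+1,k+1)$ and $\pi_1(\widehat U_{k,n})\cong G(kn+1,4)$. For a once-punctured torus bundle $M$ with monodromy $\varphi$, we have $\pi_1(\widehat M)\cong\Z^2/(\varphi-I)\Z^2$.
\end{proposition}

\begin{proof}
In $\tri_{k,n}$, \eqref{eq:relations} and \eqref{eq:T-edges} give $a_j=\lambda^j\mu$ and $b_j=\mu^{j-1}\lambda^{-1}$. The relations $\mu'=\mu^{-1}$, $a_{k+1}=a_0$ and $b_{n+1}=b_0$ say that $\lambda$ conjugates $\mu$ to its inverse, that $\lambda^{k+1}=1$ and that $\mu^{n+1}=1$. The remaining relations follow from these.

In $\U_{k,n}$, put $a=a_0$. Then $a_j=\lambda^ja$, the element $a$ conjugates $\lambda$ to its inverse, and $\mu=b_1b_0^{-1}=a^{-2}\lambda^{-k}$. The relation $\mu'=\mu^{-1}$ becomes $a^4=1$. The relation $b_n=a_{k+1}^{-1}$ becomes $\lambda^{-k(n-1)}a^{-1}=\lambda^{k+1}a^{-1}$, that is, $\lambda^{kn+1}=1$. The last relation $b_{n+1}=a_1$ follows.

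For a bundle, killing the boundary of the fibre gives $\Z^2\rtimes_\varphi\Z$. The rest of the peripheral subgroup kills an element mapping to a generator of $\Z$.
\end{proof}

\section{The norm of the homology classes}\label{sec:norm}

In this section and the next, $\tri$ is an ideal triangulation of a cusped hyperbolic manifold with $N$ tetrahedra. Since the vertex links are tori, it has $N$ edges.

\subsection{Edge weights}

Isotopies, compressions and deletion of spheres turn any closed surface into a normal surface in the same $\Z_2$--class, without increasing $\chi_-$. Hence a lower bound on $-\chi$ for all closed normal surfaces representing $\alpha$ is a lower bound on $\|\alpha\|$.

Let $F$ be a closed normal surface with edge weights $w$. In a tetrahedron $t$, add the weights of each pair of opposite wedges. We call the three results the \textbf{pair sums}, and denote the largest by $\sigma(t)$. The first part of the next lemma is the familiar four-point condition for tree metrics.

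\begin{lemma}\label{lem:weights}
In each tetrahedron at least two pair sums equal $\sigma(t)$, and
\begin{equation}\label{eq:euler}
-\chi(F)=\frac12\sum_t\sigma(t)-\sum_e w(e).
\end{equation}
\end{lemma}

\begin{proof}
If $F$ has $a$ triangles and $b$ quadrilaterals in $t$, the pair sums are $a$, $a+2b$, $a+2b$. Each normal arc lies in two discs, so the discs and arcs in $t$ contribute $a+b-\frac12(3a+4b)=-\frac12\sigma(t)$ to $\chi(F)$. The vertices contribute $\sum w(e)$.
\end{proof}

Given a colouring, let $\alpha_i$ be the class that labels edges of colour $i$ by $0$ and all others by $1$. The $\alpha_i$ are the non-zero elements of a rank two subgroup. The canonical normal representative $S_i$ has one quadrilateral in each tetrahedron, so it is connected. If $E_i$ is the number of edges of colour $i$, then \eqref{eq:euler} gives $-\chi(S_i)=E_i$. Hence $\|\alpha_i\|\le E_i$.

\subsection{Tight triangulations are admissible}

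\begin{proposition}\label{prop:necessary}
A tight triangulation is admissible.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:bound}, the three canonical normal representatives meet each tetrahedron in a quadrilateral. Their classes sum to zero, so the three quadrilaterals have different types. Each edge is therefore missed by exactly one of the surfaces. This defines a colouring with $\|\alpha_i\|=E_i$.

Suppose an edge $e$ of colour $i$ is not self-opposite. Then each tetrahedron has at most one wedge on $e$. In each tetrahedron that has one, replace the quadrilateral of $S_i$ by the two triangles meeting this wedge. The result is a normal surface $F$ with $w(e)=2$ and all other weights unchanged. It represents $\alpha_i$, and $-\chi(F)=E_i-2$ by \eqref{eq:euler}.

A minimal ideal triangulation of a cusped hyperbolic manifold contains no normal sphere (\cite[Corollary 7.3]{JR}; see also \cite[\S2]{JRST-ideal}), and $M$ contains no projective plane. So $\chi_-(F)=E_i-2<\|\alpha_i\|$, a contradiction.
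\end{proof}

\subsection{A maximum principle}

\begin{proposition}\label{prop:sufficient}
Every triangulation in Theorem~\ref{thm:main}(3) satisfies $\|\alpha_i\|=E_i$ for $i=1,2,3$, and hence is tight.
\end{proposition}

\begin{proof}
Let $F$ be a closed normal surface representing $\alpha_i$, and let $W$ be its largest edge weight. Edges of colour $i$ have even weight, and the others have odd weight. Call a tetrahedron \textbf{full} if its four wedges of colour different from $i$ all have weight $W$.

Suppose two opposite wedges of $t$ have weight $W$. By Lemma~\ref{lem:weights}, a second pair of opposite wedges has weight $W$. The two pairs have different colours and the same parity. So neither has colour $i$, the number $W$ is odd, and $t$ is full.

Every edge is self-opposite, so there is a full tetrahedron. In $\tri_{k,n}$ and $\U_{k,n}$ there is one in a tube. Any two faces of a tetrahedron together contain two pairs of opposite wedges, and at least one of these pairs does not have colour $i$. Hence \emph{a tetrahedron with two faces glued to full tetrahedra is full.}

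This rule propagates around a monodromy ideal triangulation, and along a tube in both directions. In $\tri_{k,n}$ it passes from one tube to the other. In $\U_{k,n}$ it passes from one tube to $P$ and $P'$, and from these to the other tube. So all tetrahedra are full, and \eqref{eq:euler} gives
\[ -\chi(F)=NW-(N-E_i)W-\sum_{e\text{ of colour }i}w(e)=\sum_{e\text{ of colour }i}\big(W-w(e)\big)\ \ge\ E_i, \]
since $W$ is odd and each $w(e)$ in the last sum is even. Thus $\|\alpha_i\|=E_i$, and $E_1+E_2+E_3=N$.
\end{proof}

In particular, the norms in $M_{k,n}$ and $U_{k,n}$ are the numbers in \eqref{eq:counts}.

\section{The classification of admissible triangulations}\label{sec:classification}

Let $\tri$ be admissible, with a fixed colouring. There are at least three edges, so $N\ge3$.

\subsection{Blocks}

Orient the boundary of each tetrahedron using an orientation of $M$. The colours then appear in the same cyclic order on all four faces of a tetrahedron, and this order is reversed in every adjacent tetrahedron. Hence the dual graph is bipartite. In particular, no tetrahedron is glued to itself, and every edge has even degree. No edge has degree two, since such an edge would not be self-opposite.

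Call a face \textbf{inner} if the two tetrahedra containing it share a further face, and \textbf{outer} otherwise. By definition,
\begin{equation}\label{eq:distinct}
\text{distinct outer faces of a tetrahedron are glued to distinct tetrahedra.}
\end{equation}
Cutting along the outer faces divides $\tri$ into \textbf{blocks}. Since $N\ge3$, no two tetrahedra share four faces. So a block is one tetrahedron (a \textbf{single}), or two tetrahedra sharing three faces (a \textbf{plug}), or a path or cycle of tetrahedra $t_1,\dots,t_m$ in which consecutive ones share exactly two faces.

In a path or cycle, the faces of $t_j$ split into a lower pair and an upper pair, with the upper pair glued to the lower pair of $t_{j+1}$. The two lower faces meet in a wedge of some colour $c_j$, and so do the two upper faces. We have $c_j\ne c_{j+1}$, as there is no edge of degree two. Now follow the wedges around an edge of colour $c$. On entering $t_j$, we pass between a lower and an upper face if $c\ne c_j$, and we turn back if $c=c_j$. Hence any two successive occurrences of a letter in the word $c_1\cdots c_m$ bound an edge that meets only inner faces.

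\begin{lemma}\label{lem:cycle}
If some block is a cycle, then $\tri$ is a monodromy ideal triangulation with monodromy the identity modulo two.
\end{lemma}

\begin{proof}
The cycle is all of $\tri$. A colour occurring in the cyclic word has as many edges as occurrences, and a missing colour has at least one edge. There are $N$ edges, so all three colours occur.

Consider the two faces between $t_j$ and $t_{j+1}$. Each of their three edges passes from one face to the other through an odd number of wedges. So the two faces form a once-punctured torus. The tetrahedron $t_{j+1}$ is layered on its edge of colour $c_{j+1}$, and this does not undo the previous diagonal exchange because $c_{j+1}\ne c_j$. Thus $\tri$ is a monodromy ideal triangulation. An exchange preserves both the colour and the $\Z_2$--homology class of the diagonal, so the monodromy fixes all three non-zero classes.
\end{proof}

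From now on we assume that there is no cycle. A path whose word has two letters is a tube. A path whose word has three letters is called a \textbf{slab}; its ends are defined as for a tube.

\subsection{Sectors and charges}

An edge is \textbf{outer} if it lies in an outer face, and \textbf{inner} otherwise. The outer faces cut the cycle of wedges around an outer edge into \textbf{sectors}; for tubes this agrees with Section~\ref{sec:tubes}. The \textbf{length} of a sequence of sectors is its number of wedges. On each side of an outer face, one sector of each colour begins.

All sectors of length one are called \textbf{light}. In a slab, the three sectors beginning at a face of an end all return to the other face of that end. One is light, and the other two have odd length and are called \textbf{large}. In a plug there is no edge of degree two, so the four wedges of each colour form one sector, which is also called large. We assign the \textbf{charges}
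\[ \text{light: }1,\qquad \text{axial: }2,\qquad \text{heavy: }3,\qquad \text{large: }4. \]
The blocks are summarised in the following table.
\begin{center}
\begin{tabular}{l|c|c|l|c}
block & tetrahedra & inner edges & sectors & total charge\\ \hline
single & $1$ & $0$ & 6 light & $6$\\
tube & $m$ & $m-2$ & 2 light, 2 axial, 2 heavy & $12$\\
slab & $m$ & $m-3$ & 2 light, 4 large & $18$\\
plug & $2$ & $0$ & 3 large & $12$
\end{tabular}
\end{center}
In each row the total charge is six times the difference of the first two numbers. Let $d(e)$ be the sum of the charges of the sectors of $e$. Since $\tri$ has as many edges as tetrahedra,
\begin{equation}\label{eq:average}
\sum_{e\text{ outer}}\big(d(e)-6\big)=0.
\end{equation}

\begin{lemma}\label{lem:anchor}
Every outer edge contains one of the following, which we call an \textbf{anchor}: a heavy sector, a large sector, both axial sectors of a tube, or two opposite wedges of a single.
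\end{lemma}

\begin{proof}
The edge contains two opposite wedges of some tetrahedron $t$. Suppose that it has no heavy or large sector and that $t$ is not a single. Then $t$ lies in a path, and the two wedges lie in light or axial sectors of the same colour. The two light sectors of a path lie in different tetrahedra, and their colours differ from the axial colour. So both wedges lie in axial sectors. These are distinct, since an axial sector has only one wedge in $t$.
\end{proof}

\begin{lemma}\label{lem:return}
Let $\rho$ be a sequence of consecutive sectors that leaves a tetrahedron through one outer face and returns through another. Then $\rho$ has odd length and charge at least $2$. If the charge is $2$, then $\rho$ is an axial sector of an odd tube. If it is $3$, then $\rho$ consists of three light sectors, or of a light sector and an axial sector of an even tube.
\end{lemma}

\begin{proof}
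The length is odd because the dual graph is bipartite. By \eqref{eq:distinct}, $\rho$ is not just one light or heavy sector. The stated cases are the remaining ones of odd length and charge at most $3$.
\end{proof}

\begin{lemma}\label{lem:list}
An outer edge with $d(e)\le6$ consists of one of the following:
\begin{enumerate}
\item[(a)] a heavy sector and an axial sector of an odd tube;
\item[(b)] a heavy sector, a light sector and an axial sector of an even tube;
\item[(c)] a heavy sector and three light sectors;
\item[(d)] a large sector and further sectors of total charge $2$;
\item[(e)] both axial sectors of a tube, and either two light sectors or a third axial sector;
\item[(f)] two opposite wedges of a single, alternating with two axial sectors of odd tubes.
\end{enumerate}
The charge is $5$ in case (a), and $6$ in all other cases.
\end{lemma}

\begin{proof}
Choose an anchor. If it is heavy, or large in a slab, apply Lemma~\ref{lem:return} to the rest of the edge. If it lies in a single, apply that lemma to both complementary sequences. In the other two cases, the anchor has charge $4$ and even length. The rest of the edge is then non-empty, for a plug because $N\ge3$, and for a tube by \eqref{eq:distinct}. It has even length, so its charge is at least $2$.
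\end{proof}

\subsection{Redistributing the charge}

An edge of type (a) is called a \textbf{clasp}. It consists of $h(A)$, where $A$ is an end of a tube $X$, and of an axial sector of an odd tube $Y$. The faces of $A$ are glued to one face of each of the ends $A_1,A_2$ of $Y$. Since no tetrahedron is glued to itself, $X\ne Y$. We use this notation whenever a clasp is under discussion.

As $Y$ is odd, the two neighbours of $\ell(A)$ around its edge are either $h(A_1),h(A_2)$ or $\ell(A_1),\ell(A_2)$. We say that the clasp is of the \textbf{first} or \textbf{second kind} respectively.

We assign to each clasp a light sector, its \textbf{donor}. This is $\ell(A)$, with one exception. Suppose the edge through $\ell(A)$ consists of exactly $\ell(A_1),\ell(A),\ell(A_2)$ and a heavy sector $h(A')$. Then $A'$ is glued to the remaining two faces of $Y$. If $\ell(A')$ had the axial colour of $Y$, it would form an edge without anchor together with an axial sector of $Y$. So the neighbours of $\ell(A')$ are $h(A_1)$ and $h(A_2)$, and in this case the donor is $\ell(A')$. Here $h(A')$ is not in a clasp and $A'$ determines $A$. So distinct clasps have distinct donors.

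The neighbours of a donor are either the two heavy sectors of a tube or the two light sectors of a tube. We call it an \textbf{$h$--donor} or an \textbf{$\ell$--donor} accordingly. Now move the charge of each donor to its clasp, and write $d'(e)$ for the resulting charge of $e$.

No sector has $\ell$--donors on both sides. Indeed, such a sector would be light in a tube, and the other light sector of that tube would lie two steps away in both directions. The edge would then consist of light sectors of tubes, and would have no anchor. It follows that the $\ell$--donors lie in pairwise disjoint \textbf{runs}. A run is a sequence of three or four consecutive light sectors of tubes, in which all but the first and last are $\ell$--donors. Each run retains charge $2$.

\begin{lemma}\label{lem:six}
Every outer edge has $d'(e)=6$. An edge containing an $h$--donor consists of the two heavy sectors of a tube, alternating with two $h$--donors.
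\end{lemma}

\begin{proof}
By \eqref{eq:average}, the first claim follows once we show $d'(e)\ge6$. For an edge without donors this is Lemma~\ref{lem:list}. An edge with an $h$--donor contains two heavy sectors, so $d'(e)\ge6$.

Suppose all donors in $e$ are $\ell$--donors, and that there is at least one. Then $e$ contains a run, which is disjoint from any anchor. If there is an anchor consisting of a large sector or of two axial sectors, then $d'(e)\ge 4+2$. If there is an anchor in a single, each of the two complementary sequences contains either a whole run or no donor. Each retains charge at least $2$, using Lemma~\ref{lem:return} in the latter case, so $d'(e)\ge6$. If there is a heavy sector, then $d'(e)\ge5$, with equality only if $e$ consists of this sector and one run. Since $e$ has even degree, the run would then have three sectors. This is the exceptional case above, in which the middle sector is not a donor. So $d'(e)\ge6$ again.

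Finally, let $e$ contain an $h$--donor between $h(A_1)$ and $h(A_2)$. Since $d'(e)=6$, all its other sectors are donors. As $e$ has even degree, $h(A_2)$ is followed by a second donor. Its neighbours must be $h(A_2)$ and $h(A_1)$, so the cycle closes.
\end{proof}

\subsection{Triangulations with a clasp}

\begin{lemma}\label{lem:second-kind}
There is no clasp of the second kind.
\end{lemma}

\begin{proof}
Suppose there is one, and let $A^*$ be the other end of $X$. The axial colour of $X$ is the heavy colour of $Y$. So for $i=1,2$, the edge $g_i$ through $h(A_i)$ contains an axial sector of $X$. These two axial sectors end at different faces of $A^*$. By Lemma~\ref{lem:six}, $g_i$ contains no $h$--donor, and it contains no run because $3+2+2>6$. So $g_i$ has type (a) if $X$ is odd, and type (b) if $X$ is even.

If $X$ is odd, the remaining faces of $A_1$ and $A_2$ are glued to $A^*$. Then $\ell(A_1),\ell(A),\ell(A_2),\ell(A^*)$ form an edge without anchor.

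So $X$ is even. The light sector of $g_i$ lies in a tetrahedron $s_i$ that is glued to both $A_i$ and $A^*$, and $s_1\ne s_2$ by \eqref{eq:distinct}. Hence we are not in the exceptional case, and $\ell(A)$ is an $\ell$--donor. As $g_i$ is not a clasp, $\ell(A_1),\ell(A),\ell(A_2)$ is a run. The rest $\rho$ of its edge begins in $s_1$, ends in $s_2$, has odd length and retains charge $4$. It contains no $h$--donor, by Lemma~\ref{lem:six}. We consider the possible anchors.
\begin{itemize}
\item If the anchor is heavy, then $\rho$ consists of it and one light sector, and has even length.
\item If it is a pair of axial sectors or a sector of a plug, then it is all of $\rho$, and has even length.
\item If it is a large sector of a slab, then it is all of $\rho$, and $s_1=s_2$.
\item If it lies in a single, then both complementary sequences retain charge exactly $2$. One of them is therefore the run, and $s_1=s_2$.
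\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proposition}\label{prop:T}
If $\tri$ has a clasp, then $\tri\cong\tri_{k,n}$ for some odd $k,n\ge3$.
\end{proposition}

\begin{proof}
All clasps are of the first kind, so all donors are $h$--donors and the exceptional case does not occur. By Lemma~\ref{lem:six}, the edge through $\ell(A)$ is $h(A_1),\ell(A),h(A_2),\ell(A')$. Here $A'$ is an end of a tube $X'$, and $h(A')$ forms a clasp with the second axial sector of $Y$. Both $X$ and $X'$ therefore have the light colour of $Y$ as their axial colour.

The neighbours of $\ell(A_1)$ are thus an axial sector of $X$ and an axial sector of $X'$. They are distinct, since the edge has an anchor. This edge has no donor, so it appears in Lemma~\ref{lem:list}, and only type (e) with two light sectors is possible. Hence $X=X'$. The tube $X$ is odd, because $\ell(A)$ and $\ell(A')$ have the same colour. Since the two neighbours of $\ell(A_1)$ are distinct, each axial sector of $X$ runs from $A_1$ to $A_2$. This is description (T).
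\end{proof}

\subsection{Triangulations without a clasp}

\begin{proposition}\label{prop:U}
If $\tri$ has no clasp, then $\tri\cong\U_{k,n}$ for some odd $k,n\ge3$.
\end{proposition}

\begin{proof}
There are no donors, so every outer edge has charge $6$ and one of the types (b)--(f).

\emph{Step 1: there is no slab.} By Lemma~\ref{lem:return}, both large sectors at an end of a slab would be completed to an edge by one axial sector. But only one axial sector begins on the other side of a given face.

\emph{Step 2: there is no plug, and no tube is glued to itself.} A tube glued to itself is even, since the dual graph is bipartite. The gluing does not close up an axial sector, by Lemma~\ref{lem:anchor}. So it joins the two axial sectors to each other, and joins each light sector to the heavy sector at the other end.

Thus a plug and a self-glued tube both have two remaining outer faces, which are joined in each colour by a sequence of even length and charge $4$. These faces are not glued to each other, by $N\ge 3$ and \eqref{eq:distinct}. Let $u,u'$ be the tetrahedra glued to them; these are distinct by parity. The three sectors beginning in $u$ at this face have charge at most $2$, so $u$ is a single. The same holds for $u'$. Each of the three edges is then completed by one wedge of $u$ and one of $u'$. So $u$ and $u'$ share three faces, a contradiction.

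All blocks are now singles or tubes, and type (d) does not occur. In type (e), the two axial sectors of the tube are not adjacent, so they alternate with two light sectors. By \eqref{eq:distinct}, each of these light sectors joins different ends of the tube, so the tube is odd. From the list we read off:
\begin{enumerate}
\item[(i)] Two heavy sectors are never adjacent, and neither are two axial sectors.
\item[(ii)] No edge has both an axial sector and two adjacent light sectors, or has four light sectors.
\item[(iii)] Every axial sector of an even tube lies in an edge of type (b).
\end{enumerate}
Suppose two ends $A,A'$ share a face. By (i), and after possibly exchanging $A$ and $A'$, the sectors of $A$ (on the left) meet those of $A'$ (on the right) in one of two patterns:
\[ \text{(I)}\quad \text{light--light},\ \ \text{heavy--axial},\ \ \text{axial--heavy};\qquad
\text{(II)}\quad \text{heavy--axial},\ \ \text{light--heavy},\ \ \text{axial--light}. \]

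\emph{Step 3: the light sector of an edge of type (b) lies in a single.} Suppose instead that the edge consists of $h(A)$, $\ell(B)$ and an axial sector of an even tube with ends $A'$ and $A''$. Name these so that $A'$ is glued to $A$, and $A''$ to $B$. Both faces of $B$ have pattern (II). List the colours at an end in the order (light, heavy, axial), and let those at $A$ be $(2,1,3)$. Then those at $B$ are $(1,3,2)$, and those at $A''$ are $(3,2,1)$. The tube is even, so those at $A'$ are $(2,3,1)$. Hence $\ell(A')$, $\ell(A)$ and an axial sector at $B$ are consecutive, contradicting (ii).

\emph{Step 4: no two ends share a face.} In pattern (I), both $h(A)$ and $h(A')$ lie in edges of type (b). By Step 3, the other faces of $A$ and $A'$ are glued to singles, which are distinct by parity. The edge through $\ell(A)$ then has four light sectors, contradicting (ii).

In pattern (II), $h(A)$ lies in an edge of type (b), so $A'$ is an end of an even tube. Let $A''$ be its other end. Since $\ell(A')$ is adjacent to an axial sector, (ii) shows that the second face of $A'$ is glued to an end $B$, not to a single. By (iii) and Step 3, the axial sector of $A'$ at this face meets $h(B)$. This face also has pattern (II), so $h(A')$ lies between $\ell(A)$ and $\ell(B)$. By Step 3, the other faces of $A$ and $B$ are glued to singles. These singles are glued to the two faces of $A''$, so they are distinct by \eqref{eq:distinct}. The edge through $h(A')$ therefore has four light sectors, contradicting (ii).

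\emph{Step 5: identifying $\tri$.} Every remaining type of edge involves a tube, so there is an end $A_0$. It is glued to two distinct singles $P,P'$. Regard the colours as the non-zero elements of $\Z_2\oplus\Z_2$. Label the faces of $P$ by this group so that faces $x,y$ meet in a wedge of colour $x+y$ and $A_0$ is glued to the face $p_0=0$. Do the same for $P'$.

Suppose an end $A_j$ is glued to the face $p_j$ of both $P$ and $P'$, and let $l_j$ be the colour of $\ell(A_j)$. The edge through $\ell(A_j)$ has three consecutive light sectors, so it has type (c). Its heavy sector belongs to an end $A_{j+1}$, which is glued to the face $p_{j+1}=p_j+l_j$ of both $P$ and $P'$. Since $h(A_{j+1})$ has colour $l_j$, we have $l_{j+1}\ne l_j$. As $A_{j+1}$ determines $A_j$, the sequence $(A_j)$ is periodic, and its period is $3$ or $4$.

Suppose the period is $3$. The wedge of $P$ between $p_j$ and the fourth face has a colour different from $l_j$ and $l_{j-1}$, so it is adjacent to an axial sector at $A_j$. This accounts for all three wedges of $P$ on the fourth face. One of the sectors on the other side of that face is light, contradicting (ii).

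So the period is $4$. The $p_j$ are distinct, which forces $l_{j+2}=l_j$. All four ends then have axial colour $l_0+l_1$. The wedge of $P$ between $p_j$ and $p_{j+2}$ has an axial sector on both sides. These two sectors are distinct, since the edge has an anchor, and so the edge has type (e) or (f). In type (f), an odd tube would have the ends $A_j$ and $A_{j\pm1}$, whose light colours differ. So the type is (e). Hence $A_j$ and $A_{j+2}$ are the ends of one odd tube, and its axial sectors run from $P$ to $P'$. This is description (U).
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:unique}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessary} gives (1)$\Rightarrow$(2). Lemma~\ref{lem:cycle} and Propositions~\ref{prop:T} and~\ref{prop:U} give (2)$\Rightarrow$(3). Proposition~\ref{prop:sufficient} gives (3)$\Rightarrow$(1), and the last assertion is Proposition~\ref{prop:hyperbolic}.
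\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
All triangulations in the list have one vertex, and Proposition~\ref{prop:groups} gives $H_2(M,\Z_2)$. If $M$ has a tight triangulation, then every minimal triangulation of $M$ is tight, and so lies in the list. It remains to show that $M$ determines the member of the list.

The group $\pi_1(\widehat M)$ is abelian for bundles and non-abelian for the other two families. For a bundle, the monodromy ideal triangulation is the Epstein--Penner decomposition \cite{Lackenby-canonical}, so it is determined by $M$. For $M_{k,n}$ the group determines $(k,n)$. For $U_{k,n}$ the group determines $kn$ and the complexity determines $k+n$. Finally, if $M_{k',n'}$ and $U_{k,n}$ have the same group, then $k'=3$ and $n'=kn$, so $c(M_{k',n'})=kn+3>k+n+2=c(U_{k,n})$.
\end{proof}

\section{Beyond the tight triangulations}\label{sec:beyond}

The inequality in Theorem~\ref{thm:plus-one} is immediate from Theorems~\ref{thm:bound} and~\ref{thm:main}. We now construct the examples that attain it.

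\subsection{The triangulations $\V_r$}

Let $r\ge4$ be even. The triangulation $\V_r$ consists of the tube $T_r$ and five tetrahedra $K,K',L,Q,Q'$, with face pairings
\begin{align*}
K(012)&\mapsto K(123), & K(013)&\mapsto K'(012), & K(023)&\mapsto K'(123), & L(012)&\mapsto L(123),\\
K'(023)&\mapsto Q(021), & L(023)&\mapsto Q(013), & \Delta_1(123)&\mapsto Q(023), & \Delta_r(013)&\mapsto Q(321),\\
K'(013)&\mapsto Q'(021), & L(013)&\mapsto Q'(301), & \Delta_1(012)&\mapsto Q'(321), & \Delta_r(023)&\mapsto Q'(023).
\end{align*}
Thus $K\cup K'$ and $L$ are layered solid tori. The pairings with $Q'$ are even permutations and all others are odd, so $\V_r$ is orientable. It has one vertex. Its edges are $a_0,\dots,a_{r+1}$, the edge $g=\lambda'=\lambda^{-1}$, and two further edges $s,z$. Write
\[ x=a_0,\qquad u=a_1,\qquad y=a_r,\qquad v=a_{r+1}. \]
The table lists the oriented edges of the five tetrahedra, and an angle for each pair of opposite wedges.
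\begin{center}
\begin{tabular}{c|ccc|ccc}
 & $01,\ 23$ & $02,\ 13$ & $03,\ 12$ & \multicolumn{3}{c}{angles}\\ \hline
$K$ & $y,\ y$ & $s,\ s$ & $x,\ y$ & $1/8$ & $3/4$ & $1/8$\\
$K'$ & $y,\ y$ & $x,\ x$ & $z,\ s$ & $1/16$ & $7/16$ & $1/2$\\
$L$ & $v^{-1},\ v^{-1}$ & $z,\ z$ & $u,\ v^{-1}$ & $1/4$ & $1/4$ & $1/2$\\
$Q$ & $z,\ g$ & $x,\ v^{-1}$ & $u,\ y^{-1}$ & $1/2$ & $1/4$ & $1/4$\\
$Q'$ & $z,\ g$ & $y,\ u^{-1}$ & $v,\ x^{-1}$ & $1/2$ & $1/4$ & $1/4$
\end{tabular}
\end{center}
These angles sum to $2$ at $s$ and $z$, to $\frac32$ at $x$ and $v$, and to $1$ at $u$, $y$ and $g$. Lemma~\ref{lem:angles} with $(p,q)=(1,\frac12)$ completes them to an angle structure. So the underlying manifold $V_r$ is hyperbolic with one cusp.

In $\pi_1(\widehat V_r)$ we have $s=y^2$, $x=y^3$, $z=y^4=v^{-2}$ and $u=v^{-3}$. Also $a_j=xg^j$, and $y$ conjugates $g$ to its inverse. From $v=yg$ we get $v^2=y^2$, so $y^6=1$. Conjugating $g^r=y^{-2}$ by $y$ gives $y^4=1$. Hence $y^2=g^r=1$, the remaining relations follow, and $\pi_1(\widehat V_r)\cong G(r,2)$. By Proposition~\ref{prop:groups}, $V_r$ does not underlie any triangulation in Theorem~\ref{thm:main}(3).

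\subsection{The norms in $V_r$}

Let $F$ be a closed normal surface representing a non-zero class. From here on, the name of an edge denotes its weight. The weights $s,z$ are even, $a_j\equiv y+jg$ modulo two, and the three non-zero classes are distinguished by the parities of $(y,g)$. Write $t^+=\max\{t,0\}$. Lemma~\ref{lem:weights} gives
\begin{align}
-\chi(F)&=(y-s)^++(y-x)^++(z-v)^++\big(\max\{x+v,\,y+u\}-z-g\big)^++\sum_{j=1}^r(g-a_j)^+\notag\\
&\ge(y-s)^++(z-v)^++(x+v-z-g)^++\sum_{j=1}^r(g-a_j)^+.\label{eq:V}
\end{align}

\begin{lemma}\label{lem:V}
Either $a_j\le g$ for all $1\le j\le r$, or $a_0=a_1=\dots=a_{r+1}>g$.
\end{lemma}

\begin{proof}
We repeatedly use that the largest pair sum of a tetrahedron is attained twice. Let $W=\max\{a_1,\dots,a_r\}$, and suppose $W>g$. If $a_j=W$ with $1\le j\le r$, then $\Delta_j$ gives $a_{j-1}+a_{j+1}=2W$. So either all of $a_0,\dots,a_{r+1}$ equal $W$, or $x>u=W$, or $v>y=W$.

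Suppose $x>u=W$. Then $x>y$, so $K$ gives $2s=x+y$, and $K'$ gives $z=2x-s>x>u$. Now $L$ forces $v=z$. In $Q$, the sum $x+v$ then exceeds both $z+g$ and $y+u$, which is impossible.

Suppose $v>y=W$. Then $v>u$, so $L$ gives $z=v$. If $x\ge y$, we get the same contradiction in $Q$. If $x<y$, then $K$ gives $s=y$. Now $y$ and $v$ are both even, so $g$ is even and the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plus-one}]
We bound the three norms in $V_r$ using \eqref{eq:V}.

Suppose $g$ is even, so that all $a_j$ are odd. In the first case of Lemma~\ref{lem:V}, $-\chi(F)\ge r\ge4$. In the second, let $W$ be the common value of the $a_j$. Then $K$ and $L$ give $s,z\le W$, and so $s,z,g\le W-1$ by parity. The first and third terms of \eqref{eq:V} give $-\chi(F)\ge3$.

Suppose $g$ is odd. The $a_j$ alternate in parity, so the first case of Lemma~\ref{lem:V} applies. Exactly $r/2$ of $a_1,\dots,a_r$ are even, and each contributes at least $1$. Hence $-\chi(F)\ge r/2$.

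If moreover $y$ is odd, then the term $(g-y)^+$ has not been used, and
\[ (z-v)^++(x+v-z-g)^++(g-y)^+\ \ge\ (x-y)^+. \]
By parity $s\ne y$, and if $s>y$ then $K$ gives $x=2s-y>y$. So $(y-s)^++(x-y)^+\ge1$, and $-\chi(F)\ge r/2+1$.

The three norms therefore sum to at least $3+\frac r2+(\frac r2+1)=r+4$. Since $V_r$ has no tight triangulation,
\[ r+5=|\V_r|\ \ge\ c(V_r)\ \ge\ 1+\sum_{0\ne\alpha\in H_2(V_r,\Z_2)}\|\alpha\|\ \ge\ r+5. \qedhere \]
\end{proof}

We have not attempted to classify the triangulations that attain the bound of Theorem~\ref{thm:plus-one}.

\end{document}
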